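\documentclass[11pt]{amsart}
\usepackage{amsthm, amssymb, enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\def\wt{\widetilde}
\def\C{\mathbb C}
\def\dbar{\bar\partial}
\def\ddbar{i\partial\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{The $C^{1,\bar1}$ estimates in K\"ahler quantization without extension theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\l ocki and Darvas bounded the Bergman metric of a weight from both sides in terms of two-sided
bounds on its curvature, by means of a new Ohsawa--Takegoshi theorem for jets. We give a short proof
of their estimates, on compact K\"ahler manifolds and on domains, that needs only H\"ormander's
theorem. The Bergman metric is the quotient of two extremal quantities, and we compare these directly:
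multiplication by a coordinate gives the lower bound, and covariant differentiation gives the upper bound.
\end{abstract}
\maketitle

\section{Main results}

\subsection{The estimates for K\"ahler quantization}
Let $X$ be a compact complex manifold of dimension $n$, and $(L,h)\to X$ a Hermitian line bundle whose
curvature $\omega=-\ddbar\log h$ is a K\"ahler form. For a continuous function $\varphi$ on $X$ put
$\omega_\varphi=\omega+\ddbar\varphi$. If $\{e_j\}$ is an orthonormal basis of $H^0(X,L^k)$ for the norm
$\|s\|^2=\int_Xh^k(s,s)e^{-k\varphi}\omega^n$, the \emph{Bergman kernel} and \emph{Bergman potential}
of level $k$ are
\[
K^k_\varphi=\sum_jh^k(e_j,e_j),\qquad P^k_\varphi=\frac1k\log K^k_\varphi .
\]
When $\varphi$ is smooth and $\omega_\varphi>0$, the potentials $P^k_\varphi$ converge smoothly to
$\varphi$, by the work of Tian \cite{Tian} and its refinements \cite{Catlin,Zelditch}. B\l ocki and Darvas
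\cite{BD} discovered that the \emph{Bergman metrics} $\omega_{P^k_\varphi}$ remain under control when
$\varphi$ only lies in $C^{1,\bar1}(X)$, the space of functions with bounded mixed complex second
derivatives. We prove their theorem in the following form.

\begin{thm}\label{thm:compact}
There is a constant $C=C(X,\omega)$ such that, whenever $\varphi\in C^{1,\bar1}(X)$ and
$0<a\omega\leq\omega_\varphi\leq A\omega$,
\begin{equation}\label{eq:main}
\frac aC\,\omega\leq\omega_{P^k_\varphi}\leq\frac{CA^{n+1}}{a^n}\,\omega
\qquad\text{for all }k\geq\frac Ca .
\end{equation}
Moreover, $P^k_\varphi\to\varphi$ in $C^{1,\alpha}(X)$ for every $\alpha\in(0,1)$.
\end{thm}

This contains \cite[Theorem 1.1]{BD}, where the two constants are $a^{n+1}/(C(1+A^n))\leq a/C$ and
$C(1+A^{n+1})/a^n$.

\subsection{The estimates for domains}
Write $\beta=\ddbar|z|^2$. For a plurisubharmonic (psh) function $u$ on a domain $\Omega\subset\C^n$,
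a point $p\in\Omega$ and $v\in\C^n$, let
\[
K_{\Omega,u}(p)=\sup|f(p)|^2,\qquad \wt K_{\Omega,u}(p;v)=\sup_{f(p)=0}|f'(p)\cdot v|^2,
\]
where $f$ runs over the holomorphic functions with $\int_\Omega|f|^2e^{-u}d\lambda\leq1$. The Levi form
of $\log K_{\Omega,u}$ is the Bergman metric $B^2_{\Omega,u}(p;v)=\wt K_{\Omega,u}(p;v)/K_{\Omega,u}(p)$.
In the next two statements $\Omega$ is bounded and pseudoconvex, $B(p,r)\Subset\Omega$, $a,A\geq0$, and
$C=C(n,r,\operatorname{diam}\Omega)$.

\begin{thm}\label{thm:local}
If $a\beta\leq\ddbar u\leq A\beta$ on $B(p,r)$, then
\[
\frac{1+a}C\,|v|^2\leq B^2_{\Omega,u}(p;v)\leq\frac{C(1+A)^{n+1}}{(1+a)^n}\,|v|^2 .
\]
\end{thm}

Taking $A=\frac14\sup_{B(p,r)}\Delta u$ gives \cite[Theorem 1.2(iii)]{BD}. Parts (i) and (ii) of that
theorem are the following bounds for the individual kernels. They play no role in our proofs of
Theorems \ref{thm:compact} and \ref{thm:local}, and we recover them separately in
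Section \ref{sec:kernels}.

\begin{prop}\label{prop:kernels}\leavevmode
\begin{enumerate}[(i)]
\item If $\ddbar u\leq A\beta$ on $B(p,r)$, then
\[
K_{\Omega,u}(p)\leq C(1+A)^ne^{u(p)},\qquad \wt K_{\Omega,u}(p;v)\leq C(1+A)^{n+1}e^{u(p)}|v|^2.
\]
\item If $\ddbar u\geq a\beta$ on $B(p,r)$, then
\[
K_{\Omega,u}(p)\geq C^{-1}(1+a)^ne^{u(p)},\qquad \wt K_{\Omega,u}(p;v)\geq C^{-1}(1+a)^{n+1}e^{u(p)}|v|^2.
\]
\end{enumerate}
\end{prop}

\subsection{The method and earlier work}
In \cite{BD} the metric estimates are obtained by dividing these four kernel bounds. The hard ones
are the lower bounds. They come from an optimal Ohsawa--Takegoshi theorem for jets, proved there with a
twisted $\dbar$-estimate and weights that solve an ordinary differential equation. Testorf
\cite{Testorf} has since reproved the asymptotic lower bound for $K^k_\varphi$ from \cite{BD}, using
another extension theorem.

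We bound the quotient $\wt K/K$ without estimating either kernel by $e^u$ from below. After a dilation,
the problem lives on a ball of fixed radius, with a weight $w$ such that
$\beta\leq\ddbar w\leq\Lambda\beta$ and $\Lambda$ is comparable to $A/a$. If $f$ competes for $K$, then
$z_1f$ competes for $\wt K$. If $f$ competes for $\wt K$, then $\partial_1f-f\partial_1w$ takes the value
$\partial_1f(0)$ at the origin, and H\"ormander's theorem corrects it to a competitor for $K$. The
correction can be made to vanish at the origin because the $\dbar$ of this function is a multiple of $f$,
and $f(0)=0$.

This use of the covariant derivative is the main point of the paper. It is related to Berndtsson's
curvature computation \cite{Bern}, where H\"ormander's estimate is applied to
$f\,\dbar(\partial w_t/\partial t)$ for a family of weights $w_t$; here the family consists of the
translates of $w$, and a pole is added. The other ingredients are known. Working at the scale
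$k^{-1/2}$ goes back to \cite{Tian}. Lemma \ref{lem:loc} is the usual localization argument, used at a
fixed scale in \cite{BD}, and Lemma \ref{lem:schwarz} is a variant of standard mean value estimates
(cf.\ \cite{Lindholm,BD}). Multiplication by a linear function appears in the work of Chen, Liu, Nie and
Qu \cite[Lemma 3.2]{CLNQ}, who attribute their lemma to an earlier paper of Liu. For weights that are
strongly psh on a whole domain, it already gives a lower bound for the Bergman metric that is
independent of $A$.

We do not discuss the quantization of Radon measures, which is a separate result of \cite{BD}, or the
optimal constant in their extension theorem.

\section{Preliminaries}\label{sec:prelim}

In this section and in \S\ref{sec:ball}, $C$ denotes varying constants that depend only on $n$.
We write $B_r=B(0,r)$.

\subsection{Local weights and the extremal formula}
We treat both settings at once. Let $M$ be a compact K\"ahler manifold or a bounded pseudoconvex domain,
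with a smooth volume form $dV$ and a holomorphic line bundle $E$ carrying a possibly singular Hermitian
metric. In a coordinate chart with a frame of $E$, a section $s$ is a function, and its squared length
times $dV$ has the form $|s|^2e^{-w}d\lambda$. We call $w$ the \emph{local weight}. The current
$T=\ddbar w$ does not depend on the chart or the frame. We always assume that the local weights are psh
and that $T$ dominates a continuous positive $(1,1)$-form on $M$.

Let $\mathcal H$ be the Hilbert space of $L^2$ holomorphic sections. Given a chart containing $B_3$ and
a frame over it, set
\[
K=\sup_{\|s\|\leq1}|s(0)|^2,\qquad \wt K=\sup_{\|s\|\leq1,\ s(0)=0}|\partial_1s(0)|^2
\qquad(s\in\mathcal H).
\]
Let $K_r$ and $\wt K_r$ be the same suprema over holomorphic functions on $B_r$, with the norm given by
$\int_{B_r}|f|^2e^{-w}d\lambda$. Restriction of sections shows that $K\leq K_r$ and $\wt K\leq\wt K_r$.

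If $K>0$ and $\{e_j\}_{j\geq0}$ is an orthonormal basis of $\mathcal H$, Bergman's formula states that
\begin{equation}\label{eq:bergman}
\partial_1\partial_{\bar1}\log\sum_j|e_j|^2=\frac{\wt K}K\qquad\text{at }z=0 .
\end{equation}
To see this, choose the basis with $e_j(0)=0$ for $j\geq1$ and $\partial_1e_j(0)=0$ for $j\geq2$. Both
sides then equal $|\partial_1e_1(0)|^2/|e_0(0)|^2$.

\subsection{H\"ormander's theorem and localization}
For a positive form $\eta=i\sum\eta_{j\bar l}\,dz_j\wedge d\bar z_l$ and $\alpha=\sum\alpha_jd\bar z_j$,
let $|\alpha|_\eta$ be the supremum of $|\sum\alpha_j\bar\xi_j|$ over
$\sum\eta_{j\bar l}\xi_j\bar\xi_l\leq1$. We use H\"ormander's theorem \cite{Hor} in the form given by
Demailly \cite[Th\'eor\`eme 5.1]{Dem}, applied to the bundle $E\otimes K_M^*$.

\begin{thm}\label{thm:H}
Let $\alpha$ be a $\dbar$-closed $E$-valued $(0,1)$-form on $M$, supported in an open set on which
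$T\geq\eta$ for a continuous positive $(1,1)$-form $\eta$. If $\int|\alpha|^2_\eta\,dV<\infty$, then
$\dbar\gamma=\alpha$ has a solution with $\int_M|\gamma|^2dV\leq\int|\alpha|^2_\eta\,dV$.
\end{thm}

Fix $\chi\in C^\infty_c(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$. Put
$\theta=(n+1)\chi\log|z|^2\leq0$, and fix $c_n\geq1$ such that $c_n\beta+\ddbar\theta\geq\beta$.

\begin{lem}\label{lem:loc}
If $T\geq c_n\beta$ on $B_1$, then $K_1\leq CK$ and $\wt K_1\leq C\wt K$.
\end{lem}

\begin{proof}
Let $f\in\mathcal O(B_1)$ have norm at most $1$. Extend $\theta$ by zero and multiply the metric of $E$
by $e^{-\theta}$. The new curvature current is at least $\beta$ on $B_1$ and is unchanged off the support
of $\chi$. Since $\theta$ is bounded on the support of $\dbar\chi$, Theorem \ref{thm:H} gives $\gamma$ with
\[
\dbar\gamma=f\,\dbar\chi,\qquad\int_M|\gamma|^2e^{-\theta}dV\leq C .
\]
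On $B_{1/2}$ the function $\gamma$ is holomorphic, $w$ is bounded above and $e^{-\theta}=|z|^{-2n-2}$.
Hence $\gamma(0)=0$ and $d\gamma(0)=0$. The holomorphic section $\chi f-\gamma$ therefore has the same
$1$-jet at $0$ as $f$, and its norm is at most $C$.
\end{proof}

\section{The $C^{1,\bar1}$ estimates}

\subsection{The estimate on a ball}\label{sec:ball}
Both theorems follow from the next one by a dilation.

\begin{thm}\label{thm:ball}
In the setting of Section \ref{sec:prelim}, suppose that $T\geq c_n\beta$ on $B_3$.
\begin{enumerate}[(i)]
\item We have $K\leq C\wt K$.
\item If also $T\leq\Lambda\beta$ on $B_3$, then $K>0$ and $\wt K\leq C\Lambda^{n+1}K$.
\end{enumerate}
\end{thm}

We need a weighted Schwarz lemma. Recall that a psh function with bounded Laplacian is continuous.

\begin{lem}\label{lem:schwarz}
Let $w$ be psh on $B_2$ with $\ddbar w\leq\Lambda\beta$, where $\Lambda\geq1$, and let
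$f\in\mathcal O(B_2)$ satisfy $\int_{B_2}|f|^2e^{-w}d\lambda\leq1$. Then
$|f(0)|^2e^{-w(0)}\leq C\Lambda^n$. If $f(0)=0$, then
\begin{equation}\label{eq:schwarz}
|f|^2e^{-w}\leq C\Lambda^{n+1}|z|^2\qquad\text{for }|z|\leq\Lambda^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
Put $\rho=\Lambda^{-1/2}$ and $G=|f|^2e^{\Lambda|z|^2-w}$. Then $\log G$ is psh, and
$|f|^2e^{-w}\leq G\leq e^4|f|^2e^{-w}$ on $B_{2\rho}$. The mean value inequality on balls of radius $\rho$
gives $G\leq C\Lambda^n$ on $\overline{B_\rho}$. If $f(0)=0$, then $G/|z|^2$ is subharmonic on each
complex line through $0$, so the maximum principle gives $G/|z|^2\leq C\Lambda^n\rho^{-2}$ on
$\overline{B_\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
(i) Multiplication by $z_1$ does not increase norms on $B_1$, so $K_1\leq\wt K_1$. By
Lemma \ref{lem:loc}, $K\leq K_1\leq\wt K_1\leq C\wt K$.

(ii) Since $w$ is continuous, $K_1>0$, and so $K>0$ by Lemma \ref{lem:loc}. As $\wt K\leq\wt K_2$ and
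$K_1\leq CK$, it is enough to prove that
\begin{equation}\label{eq:goal}
\wt K_2\leq C\Lambda^{n+1}K_1 .
\end{equation}
Replacing $w$ on $B_2$ by a mollification within distance $1$ of it preserves the bounds on $\ddbar w$,
and changes $K_1$ and $\wt K_2$ by a factor of at most $e$. So we may assume that $w$ is smooth.

Let $f\in\mathcal O(B_2)$ satisfy $f(0)=0$ and $\int_{B_2}|f|^2e^{-w}d\lambda\leq1$, and put
\[
Df=\partial_1f-f\,\partial_1w,\qquad\text{so that}\quad Df(0)=\partial_1f(0).
\]
Direct differentiation gives
\[
\partial_1\partial_{\bar1}\big(|f|^2e^{-w}\big)=\big(|Df|^2-w_{1\bar1}|f|^2\big)e^{-w}.
\]
Multiplying by $\chi(z/2)$ and integrating by parts twice, we obtain
\begin{equation}\label{eq:Df}
\int_{B_1}|Df|^2e^{-w}d\lambda\leq\Lambda+C .
\end{equation}

Next, $\dbar(Df)=-f\sum_jw_{1\bar j}\,d\bar z_j$. The Cauchy--Schwarz inequality for the Hermitian form
$(w_{j\bar l})$ therefore gives
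\[
|\dbar(Df)|^2_{\ddbar w}\leq w_{1\bar1}|f|^2\leq\Lambda|f|^2 .
\]
Apply Theorem \ref{thm:H} on $B_1$, with the weight $w+n\log|z|^2$ and $\eta=\ddbar w$. It yields a
solution of $\dbar\gamma=\dbar(Df)$ with
\begin{equation}\label{eq:gamma}
\int_{B_1}\frac{|\gamma|^2e^{-w}}{|z|^{2n}}\,d\lambda
\leq\Lambda\int_{B_1}\frac{|f|^2e^{-w}}{|z|^{2n}}\,d\lambda\leq C\Lambda^{n+1}.
\end{equation}
For the last inequality, split the integral at $|z|=\rho:=\Lambda^{-1/2}$. The outer part is at most
$\rho^{-2n}=\Lambda^n$. By \eqref{eq:schwarz}, the inner part is at most
$C\Lambda^{n+1}\int_{B_\rho}|z|^{2-2n}d\lambda\leq C\Lambda^n$.

The function $F=Df-\gamma$ is holomorphic on $B_1$. In particular $\gamma$ is smooth, and
\eqref{eq:gamma} forces $\gamma(0)=0$. Thus $F(0)=\partial_1f(0)$, and \eqref{eq:Df} and \eqref{eq:gamma} give
\[
|\partial_1f(0)|^2\leq K_1\int_{B_1}|F|^2e^{-w}d\lambda\leq C\Lambda^{n+1}K_1 .
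\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{The local case}\label{sec:local}
Here $C$, and the constants implicit in $\asymp$, depend on $n$, $r$ and $\operatorname{diam}\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Denote the coordinates of $\Omega$ by $\zeta$, and assume that $p=0$ and $v=(1,0,\dots,0)$. Put
$b=9c_n/r^2$, and take $M=\Omega$ with the weight $u+b|\zeta|^2$. This differs from $u$ by a bounded
function, so the kernels change by bounded factors. Use the chart $z=\zeta/t$, where
$t^2=c_n/(a+b)\leq r^2/9$. On $B_3$ we then have $c_n\beta\leq T\leq\Lambda\beta$, and
\begin{equation}\label{eq:dictionary}
K\asymp K_{\Omega,u}(0),\qquad \wt K\asymp t^2\wt K_{\Omega,u}(0;v),\qquad t^{-2}\asymp1+a,\qquad
\Lambda=(A+b)t^2\asymp\frac{1+A}{1+a}.
\end{equation}
Hence $B^2_{\Omega,u}(0;v)\asymp(1+a)\wt K/K$, and Theorem \ref{thm:ball} gives both inequalities.
\end{proof}

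\subsection{The compact K\"ahler case}
Here the constants depend on $(X,\omega)$.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Take $M=X$, $dV=\omega^n$ and $E=L^k$ with the metric $h^ke^{-k\varphi}$. Then
$T=k\omega_\varphi+\operatorname{Ric}\omega$, so that
\[
\tfrac12ka\,\omega\leq T\leq2kA\,\omega\qquad\text{for }k\geq C/a .
\]
Fix $p\in X$ and a tangent direction at $p$. By translating, dilating and rotating a chart from a fixed
finite atlas, we get a coordinate ball $\{|\zeta|<1\}$ centered at $p$, with $\partial/\partial\zeta_1$ in
the given direction, and a frame of $L$ in which $h=e^{-g}$, such that
\[
C_0^{-1}\ddbar|\zeta|^2\leq\omega\leq C_0\,\ddbar|\zeta|^2,\qquad|\nabla g|\leq C_0 .
\]
The constant $C_0$ is independent of the point and the direction. Use the chart $z=\zeta/t$, where
$t^2=2C_0c_n/(ka)$. For $k\geq C/a$ it contains $B_3$, and on $B_3$
\[
c_n\beta\leq T\leq4C_0^2c_n\frac Aa\,\beta,\qquad\beta\asymp ka\,\omega .
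\]
By \eqref{eq:bergman}, $\wt K/K$ is the coefficient of $i\,dz_1\wedge d\bar z_1$ in
$k\,\omega_{P^k_\varphi}$ at $p$. So Theorem \ref{thm:ball} shows that, in the given direction,
\[
C^{-1}ka\,\omega\leq k\,\omega_{P^k_\varphi}\leq C(A/a)^{n+1}ka\,\omega .
\]
This is \eqref{eq:main}.

For the convergence, fix $\varphi$ and keep the same charts. Testing with the function $1$, and using
the mean value inequality, we get
\[
\exp\big(\inf_{B_1}w\big)\leq\lambda(B_1)K_1\leq\exp\big(\sup_{B_1}w\big).
\]
Here $w=k(g+\varphi)-\log(\omega^n/d\lambda)$, and $\omega^n/d\lambda\asymp t^{2n}$ in the chart $z$.
Having bounded Laplacian, $\varphi$ is Lipschitz. Since $t$ is of order $k^{-1/2}$, it follows that
$w=k(g+\varphi)(p)+O(\sqrt k)$ on $B_1$, uniformly in $p$. Now $K^k_\varphi(p)=Ke^{-kg(p)}$, and
$K\asymp K_1$ by Lemma \ref{lem:loc}. Therefore $P^k_\varphi=\varphi+O(k^{-1/2})$ uniformly on $X$.

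By \eqref{eq:main}, the Laplacians of $P^k_\varphi$ are uniformly bounded for large $k$. The elliptic
$W^{2,q}$ estimates and the Sobolev embedding \cite{GT} then bound $P^k_\varphi$ in $C^{1,\alpha'}$ for
every $\alpha'<1$. Taking $\alpha'>\alpha$, we obtain convergence in $C^{1,\alpha}$.
\end{proof}

\section{The estimates for the individual kernels}\label{sec:kernels}

Proposition \ref{prop:kernels}(ii) contains the Ohsawa--Takegoshi theorem \cite{OT} for extension from
a point. We need only the following classical case of that theorem. For completeness we deduce it from
Theorem \ref{thm:H} by the tensor power trick, which was applied to Bergman kernels in \cite{Bl}.

\begin{lem}\label{lem:point}
If $w$ is psh on $B_3$, then $K_1\geq e^{w(0)}/C$, where $C=C(n)$.
\end{lem}

\begin{proof}
Suppose first that $w$ is continuous. Fix $\rho\in(0,1)$ and put $\mu=\inf_{B_\rho}w$. For
$x=(x^1,\dots,x^m)\in B_1^m$ let $W(x)=\sum_jw(x^j)$ and $N(x)=\max_j|x^j|$. Let $\kappa$ be the
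continuous function of $N$ that equals $1$ for $N\leq\rho/2$, vanishes for $N\geq\rho$, and is affine in
between. Solve $\dbar\gamma=\dbar\kappa$ on $B_1^m$ by Theorem \ref{thm:H}, with the weight
$W+2nm\log N+|x|^2$ and $\eta=\ddbar|x|^2$. Then $\gamma(0)=0$. Since $N\leq1$ and $|x|^2\leq m$,
\[
\int_{B_1^m}|\gamma|^2e^{-W}d\lambda\leq e^m\Big(\frac2\rho\Big)^{2+2nm}\lambda(B_\rho)^me^{-m\mu}
=4\rho^{-2}(Ce^{-\mu})^m,\qquad C=4^ne\,\lambda(B_1).
\]
Also $\int\kappa^2e^{-W}d\lambda\leq(Ce^{-\mu})^m$. Applying the definition of $K_1$ to the holomorphic
function $\kappa-\gamma$ in each of the $m$ variables, we get
\[
1\leq K_1^m\int_{B_1^m}|\kappa-\gamma|^2e^{-W}d\lambda\leq10\rho^{-2}(CK_1e^{-\mu})^m .
\]
Take $m$-th roots, let $m\to\infty$, and then let $\rho\to0$.

In general we may assume that $w(0)>-\infty$. Take smooth psh functions $w_j\searrow w$ near
$\overline{B_1}$. There are $f_j\in\mathcal O(B_1)$ with $f_j(0)=1$ and
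$\int_{B_1}|f_j|^2e^{-w_j}d\lambda\leq Ce^{-w(0)}$. Montel's theorem and Fatou's lemma give a function
with the same properties for $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernels}]
We use the weight and the chart of \S\ref{sec:local}, for which $e^{w(0)}=t^{-2n}e^{u(0)}$.
For (i) take $a=0$. Lemma \ref{lem:schwarz} gives $K\leq K_2\leq C\Lambda^ne^{w(0)}$, and letting
$z\to0$ along the first axis in \eqref{eq:schwarz} gives $\wt K\leq\wt K_2\leq C\Lambda^{n+1}e^{w(0)}$.
For (ii), Lemmas \ref{lem:loc} and \ref{lem:point} give $K\geq e^{w(0)}/C$, and then
$\wt K\geq e^{w(0)}/C$ by Theorem \ref{thm:ball}(i). In both cases \eqref{eq:dictionary} turns these
into the stated bounds.
\end{proof}

\end{document}
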